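\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\let\eps\varepsilon
\newcommand{\Ot}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wX}{w_{\mathrm X}}
\newcommand{\wV}{w_{\mathrm V}}
\newcommand{\wR}{w_{\mathrm R}}
\newcommand{\wP}{w_{\parallel}}

\title{How Hard Is It to Fit a Corner to a Point Set?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
  A sharp turn in a set of $n$ points in the plane can be modelled by a
  covering V-shape of minimum width, or by a double-ray center: two rays
  with a common apex that minimize the largest distance to a point.
  We compute both exactly in $O(n^{8/5}\,\mathrm{polylog}\,n)$ expected
  time. The best published bounds are near-quadratic for the V-shape and
  near-cubic for the double-ray center.

  We then prove that, unless the Strong Exponential Time Hypothesis fails,
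  neither problem can be solved in time $O(n^{3/2-\gamma})$ for any
  $\gamma>0$, and neither can the classical two-line-center problem. For
  two parallel lines we rule out time $O(n^{2-\gamma})$, which matches the
  known quadratic algorithm.

  Finally, both corner-fitting problems take near-linear time when the
  optimal width is below half the width of the point set by a fixed factor.
  The analogue of a V-shape with three or more arms can always be found in
  near-linear time.
\end{abstract}

\section{Introduction}

\paragraph*{Motivation.}
A noisy sample of a nearly straight piece of a curve is well described by
the narrowest strip containing it, which can be found in $O(n\log n)$ time.
A piece with a corner calls for two strips that meet. We study how much
this one corner costs.

Aronov and Dulieu \cite{AD} model the corner by a V-shape. They find a
covering V-shape of minimum width in $O(n^2\log n)$ time, and a
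$(1+\eps)$-approximation in time
$O((n/\eps)\log n+(n/\eps^{3/2})\log^2(1/\eps))$. An older model is the
double-ray center, computed by Glozman, Kedem, and Shpitalnik \cite{GKS} in
$O(n^3\alpha(n)\log^2n)$ time, where $\alpha$ is the inverse Ackermann
function. We know of no published improvement of either exact bound. Aronov
and Dulieu ask whether their problem has a subquadratic algorithm or is
\textsc{3sum}-hard, whether some natural assumption on the input makes it
easier, and whether the double-ray center can be computed or approximated
faster.

If the two strips are unrelated, one obtains the two-line-center problem.
The best published exact bound for it is $O(n^2\log^2n)$, due to Jaromczyk
and Kowaluk \cite{JK}; see \cite{AB} for its history and \cite{CMS} for
approximation algorithms. Bae \cite{Bae} solves the case of parallel strips
in $O(n^2)$ time.

The meaning of the hardness question has changed since it was asked. Alman
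and Vassilevska Williams \cite{AV} have refuted the \textsc{3sum}
hypothesis. Fischer \cite{Fischer} observed that many of the reductions of
Gajentaan and Overmars \cite{GO}, in which a line must pass through holes in
parallel walls, survive under a hypothesis about detecting arithmetic
progressions. We also use walls with holes, but we start from the Strong
Exponential Time Hypothesis (SETH) \cite{IP}: there is no $\eps>0$ such
that, for every $k$, satisfiability of $k$-CNF formulas in $\nu$ variables
can be decided in randomized time $O(2^{(1-\eps)\nu})$.

\paragraph*{Problem statement and results.}
Let $P$ be a set of $n$ points, $K$ its convex hull, and $\omega>0$ the width
of $K$. A \emph{V-shape} is the closed region between a convex wedge and a
translate of the wedge contained in it. Its \emph{width} is the larger of the
two distances between corresponding sides. (The narrower arm can always be
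widened to give the balanced V-shape of \cite{AD}.) A \emph{double ray}
consists of two rays with a common apex, and its \emph{width} is twice the
largest distance from a point of $P$ to it. We allow the apex to be at
infinity, so that two parallel strips count as a V-shape and two parallel
lines as a double ray. This does not change the infima, and it ensures that
they are attained. Write $\wX,\wV,\wR,\wP$ for the optimal widths for two
arbitrary strips, a V-shape, a double ray, and two parallel strips. Then
\begin{equation}\label{eq:chain}
  \wX\le\wV\le\wR\le\wP\le\omega/2 .
\end{equation}

In Sections~\ref{sec:V} and~\ref{sec:ray} we compute $\wV$ and $\wR$, with
optimal shapes, in $\Ot(n^{8/5})$ expected time, where $\Ot$ hides a
polylogarithmic factor. In Section~\ref{sec:lower} we show that under SETH no
algorithm for $\wX$, $\wV$, or $\wR$ has an exponent below $3/2$, and that the
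exponent for $\wP$ is exactly~$2$. Thus a corner can be fitted in subquadratic
time but, assuming SETH, not in near-linear time. We do not close the gap
between $3/2$ and $8/5$.

Section~\ref{sec:fast} locates the difficulty. An optimum below
$(1-\eta)\omega/2$ is found exactly in $\Ot(n/\eta)$ time, which gives
$(1+\eps)$-approximations of $\wV$ and $\wR$ in $\Ot(n/\eps)$ time. With three
or more arms, $\Ot(n)$ time always suffices.

Our algorithms use a real RAM that can find the roots of polynomials of
constant degree. In the data structures we assume general position, which
symbolic perturbation provides.

\section{Reduction to pairs of directions}\label{sec:pairs}

Put $u_\theta=(\cos\theta,\sin\theta)$. The \emph{depth} of a point $x$ of the
plane in direction $\theta$, and the \emph{depth function} of a set
$Q\subseteq P$, are
\[
 d_\theta(x)=\max_{p\in P}\ip{p-x}{u_\theta},\qquad
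 F_Q(\theta)=\max_{q\in Q}d_\theta(q),
\]
with $F_\emptyset=0$. For every $x$ we have
$d_\theta(x)+d_{\theta+\pi}(x)=F_P(\theta)\ge\omega$.

A pair of directions $(\theta_1,\theta_2)$ \emph{covers $P$ at width $w$} if
every point of $P$ has depth at most $w$ in one of them. The outer sides of a
covering V-shape can be pushed inward until they touch $K$, so $\wV$ is the
least width at which some pair covers $P$. By \eqref{eq:chain} we need only
look for widths
\[
  w=2\rho<\omega/2,
\]
and we assume this throughout Sections~\ref{sec:pairs}--\ref{sec:ray}. The
directions of a covering pair are then distinct, and we may name them so that
the \emph{turn} $\beta=\theta_2-\theta_1$ lies in $(0,\pi]$.

For a double ray the outer corner is rounded off. If $\beta<\pi$, the
\emph{apex} of the pair is the point $x$ with
$d_{\theta_1}(x)=d_{\theta_2}(x)=\rho$. The pair is \emph{round} if
$d_\theta(x)\le\rho$ for all $\theta\in[\theta_1,\theta_2]$. Pairs with
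$\beta=\pi$ are round by convention. A round covering pair is
\emph{feasible}.

\begin{lemma}\label{lem:feasible}
  A double ray of width at most $w$ exists if and only if a feasible pair
  exists.
\end{lemma}
\begin{proof}
  Two parallel lines correspond to a covering pair with $\beta=\pi$. A single
  line or ray does not suffice, as $w<\omega$. Any other double ray bounds a
  wedge $W$ with apex $x$ and outer normals $u_{\theta_1},u_{\theta_2}$, where
  $0<\theta_2-\theta_1<\pi$. Its width is at most $w$ if and only if
  \begin{enumerate}
  \item[(i)] $d_\theta(x)\le\rho$ for all $\theta\in[\theta_1,\theta_2]$, and
  \item[(ii)] every $p\in P$ has $\ip{p-x}{u_{\theta_i}}\ge-\rho$ for some $i$.
  \end{enumerate}
  Indeed, (i) says that $P$ is within distance $\rho$ of $W$, and (ii) says
  that the points of $P\cap W$ are within distance $\rho$ of its boundary. A
  feasible pair and its apex satisfy both conditions.

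  Conversely, assume (i) and (ii). Extend $[\theta_1,\theta_2]$ to a maximal
  interval on which $d_\theta(x)\le\rho$. This interval is shorter than $\pi$,
  because $\omega>2\rho$, and $d_\theta(x)=\rho$ at its ends. Condition (ii)
  holds for the new ends, since each old normal is a nonnegative combination
  of the new ones with coefficient sum at least~$1$. So the new ends form a
  feasible pair. \qed
\end{proof}

\begin{lemma}\label{lem:witness}
  A pair with apex $y$ fails to be round if and only if some vertex of $K$ has
  the form $z=y+tu_\psi$ with $t>\rho$ and $\psi\in[\theta_1,\theta_2]$. In
  that case we can choose $z$ with $d_\psi(z)=0$ and
  $t=\max_{\theta\in[\theta_1,\theta_2]}d_\theta(y)$, and we have
  $d_{\theta_1}(z)+d_{\theta_2}(z)<w$.
\end{lemma}
\begin{proof}
  Such a vertex gives $d_\psi(y)\ge t>\rho$. Conversely, suppose the maximum
  $t$ exceeds $\rho$. It is attained at an interior direction $\psi$. Let $z$
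  be a vertex extreme in direction $\psi$. The function $\ip{z-y}{u_\theta}$
  is at most $d_\theta(y)$, with equality at $\psi$, so it has a local maximum
  of value $t$ there. Hence $z-y=tu_\psi$. Finally,
  $d_{\theta_1}(z)+d_{\theta_2}(z)
  =w-t(\cos(\psi-\theta_1)+\cos(\theta_2-\psi))<w$. \qed
\end{proof}

We call a vertex chosen in this way a \emph{witness}. Next we separate the two
arms by a line. A \emph{$\psi$-split} is a partition $(Q_1,Q_2)$ of $P$ with
$Q_1=\{p\in P:\ip{p}{u_\psi}\ge c\}$ for some $c$. It \emph{fits} a pair
$(\theta,\phi+\pi)$ if $F_{Q_1}(\theta)\le w$ and $F_{Q_2}(\phi+\pi)\le w$.

\begin{lemma}\label{lem:split}
  Let $(\theta,\phi+\pi)$ cover $P$ at width $w$, where $|\theta-\phi|<\pi$.
  \begin{enumerate}
  \item[(a)] For every $\psi$ in the closed interval between $\theta$ and
    $\phi$, some $\psi$-split fits the pair.
  \item[(b)] If a point $o$ has depth greater than $w$ in both directions,
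    then some line through $o$, with normal in that interval, cuts $P$ into
    two parts that fit the pair. Points on the line may go to either part.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $\lambda,\mu\ge0$, not both zero, let
  $G=\mu(d_{\phi+\pi}-w)-\lambda(d_\theta-w)$. This affine function has
  gradient $\lambda u_\theta+\mu u_\phi$. If $p\in P$ has $d_\theta(p)>w$, then
  $d_{\phi+\pi}(p)\le w$, so $G(p)\le0$, strictly if $\lambda>0$. If
  $d_{\phi+\pi}(p)>w$, then $G(p)\ge0$, strictly if $\mu>0$. For (a), make the
  gradient equal to $u_\psi$. For (b), choose $\lambda,\mu>0$ with $G(o)=0$.
  \qed
\end{proof}

Let $\bar d_\theta=d_\theta/F_P(\theta)$, so that
$\bar d_{\theta+\pi}=1-\bar d_\theta$. For $0<\eps\le1/2$, an
\emph{$\eps$-grid} is a finite set of directions that contains the multiples
of $\pi/4$, is invariant under adding $\pi$, and has the following property.
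If $\theta,\phi$ lie in one \emph{grid interval}, that is, one closed interval
between consecutive grid directions, then
$|\bar d_\theta-\bar d_\phi|\le\eps$ on $K$. A pair $(\theta,\phi+\pi)$ with
such $\theta,\phi$ is \emph{narrow}. All other pairs are \emph{wide}.

\begin{lemma}\label{lem:grid}
  An $\eps$-grid of size $O(1/\eps)$ can be found in $O(n\log n+1/\eps)$ time.
  Every narrow pair is round. For every wide covering pair
  $(\theta_1,\theta_2)$ there is a grid direction $m$ such that
  $[\theta_1,\theta_2]\subset(m,m+\pi)$ and some $m$-split fits the pair.
\end{lemma}
\begin{proof}
  The functions $\bar d_\theta$ are exactly the affine functions that map $K$
  onto $[0,1]$, so this family is preserved by affine changes of coordinates.
  Take the bounding rectangle of $K$ with a side parallel to a diameter, and
  map it to the unit square. The image of $K$ has area at least $1/2$ and
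  hence width $\Omega(1)$. For this image, $\bar d_\theta(x)$ is
  $O(1)$-Lipschitz in $\theta$, uniformly over its points $x$. Take
  $O(1/\eps)$ equally spaced directions and their opposites, map them back,
  and add the multiples of $\pi/4$.

  For a narrow pair we have
  $d_\theta+d_{\phi+\pi}\ge\omega(\bar d_\theta+1-\bar d_\phi)\ge\omega/2>w$
  on $K$, so there is no witness. For a wide pair some grid direction $m$
  satisfies $\theta_2-\pi<m<\theta_1$, and Lemma~\ref{lem:split}(a) applies.
  \qed
\end{proof}

In the next two sections we use a $\frac12$-grid, which has constant size.

\section{Computing a minimum-width V-shape}\label{sec:V}

\begin{theorem}\label{thm:V}
  A minimum-width V-shape covering $P$ can be computed in $\Ot(n^{8/5})$
  expected time. Within the same time we can find a best narrow pair, if some
  narrow pair covers $P$ at a width below $\omega/2$.
\end{theorem}

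\paragraph*{Hull trees.}
We store convex hulls together with width information, an idea used for
maintaining the planar width in \cite{AS,Chan03}. For $Q\subseteq P$, divide
the circle of directions into intervals on which a single point $q\in Q$ is
deepest. The \emph{hull tree} $T(Q)$ is a balanced search tree on these
intervals. Each interval carries the minimum of $d_\theta(q)$ over it, and
each node carries the minimum over its subtree.

\begin{lemma}\label{lem:tree}
  After $\Ot(n)$ preprocessing, the following operations are available.
  \begin{enumerate}
  \item[(a)] Given $T(Q)$, an interval $I$, and $w$, minimize $F_Q$ over $I$,
    and find the first and last $\theta\in I$ with $F_Q(\theta)\le w$, in
    $\Ot(1)$ time.
  \item[(b)] Given the hull trees of $r$ sets with pairwise disjoint convex
    hulls, build the hull tree of their union in $\Ot(r)$ time, leaving the
    given trees intact.
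  \item[(c)] Test whether a pair is round at width $w$ in $\Ot(1)$ time.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Fix $q\in K$. Between consecutive edge normals of $K$, the function
  $d_\theta(q)$ is a nonnegative sinusoid, hence concave. Its minimum over an
  interval is therefore attained at an end or at an edge normal. For each edge
  normal $\theta$, the depth $d_\theta(q)$ is affine in $q$. Build a balanced
  tree on the edge normals, and store at each node the lower envelope of the
  corresponding affine functions, prepared for point location. This minimizes
  $d_\theta(q)$ over any interval in $O(\log^2n)$ time.

  For the minimum in (a), apply this to the intervals of $T(Q)$ containing the
  ends of $I$, and use the stored minima for the rest. To find the first or
  last direction, do binary search with such minimum queries, first among the
  breakpoints of $T(Q)$ and then among the edge normals of $K$. A single
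  sinusoid remains.

  For (b), two disjoint convex polygons have two outer common tangents, which
  can be found in $\Ot(1)$ time. So any two of the $r$ depth functions cross
  twice. Their upper envelope has $O(r)$ pieces and is computed by divide and
  conquer with $O(r\log r)$ tangent computations. Cut these pieces out of the
  given trees and concatenate them, using path copying. Only $O(r)$ truncated
  intervals need new values.

  For (c), the vertices of $K$ in the cone
  $\{y+tu_\psi:t\ge0,\ \theta_1\le\psi\le\theta_2\}$ form at most two runs,
  found by binary search. By Lemma~\ref{lem:witness} it suffices to find the
  one farthest from $y$. For this, use a balanced tree on the vertices with a
  farthest-point Voronoi diagram at each node. \qed
\end{proof}

We use Chan's partition tree \cite{Chan12} in the following form. For fixed
$0\le a<1$ and $s=n^a$, one can build in $\Ot(n)$ expected time a tree of
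bounded degree and logarithmic depth, whose $O(n/s)$ leaves partition $P$ into
sets of size $O(s)$. Each node has a triangular cell containing its points.
The cells of its children lie inside this cell and have disjoint interiors.
With high probability, every line crosses $\Ot(\sqrt{n/s})$ cells. Only our
running times depend on this last property.

\begin{lemma}\label{lem:range}
  After $\Ot(n^{8/5})$ expected preprocessing time, we can
  \begin{enumerate}
  \item[(a)] build $T(P\cap H)$ for a halfplane $H$ in $\Ot(n^{1/5})$ time;
  \item[(b)] given halfplanes with $P\cap H\subsetneq P\cap H'$, draw a uniform
    random point of the difference in $\Ot(n^{1/5})$ time;
  \item[(c)] for a wedge $W$, compute $T(P\cap W)$ and $|P\cap W|$ in
    $\Ot(\sqrt n)$ time, and list $P\cap W$ in $\Ot(\sqrt n+|P\cap W|)$ time.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Store a hull tree and a point count at every node of a partition tree. With
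  $s=1$, the points in a wedge form $\Ot(\sqrt n)$ stored sets and singletons
  with disjoint hulls. This gives (c).

  Now take $s=n^{3/5}$, and halve each leaf set recursively by vertical lines.
  For every set $A$ so obtained, build the arrangement of the lines dual to
  its points, with a point-location structure. Store there the size and the
  hull tree of each of the $O(|A|^2)$ subsets cut off by a halfplane. Each
  hull tree is obtained by merging two trees stored for the halves of $A$, so
  the total time is $\Ot(ns)$. A halfplane query yields $\Ot(\sqrt{n/s})$
  stored sets in disjoint cells, which we merge. For (b), run both queries.
  Then descend through the partition tree and the halvings, choosing each
  child with probability proportional to the difference of its two counts.
  \qed
\end{proof}

We now prove Theorem~\ref{thm:V}, treating wide and narrow pairs separately.

\paragraph*{Wide pairs.}
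For each grid direction $m$, sort $P$ in direction $m$, and build the hull
trees of all prefixes and suffixes by adding one point at a time. For each
$m$-split, evaluate $\max\{\min F_{Q_1},\min F_{Q_2}\}$. Each value comes with
a pair that covers $P$ at that width. By Lemma~\ref{lem:grid}, the best of
these pairs is at least as good as every wide pair of width below $\omega/2$.
This takes $\Ot(n)$ time per grid direction.

\paragraph*{Narrow pairs.}
Fix a grid interval $I$. The \emph{cost} of a split is
\[
 \max\Bigl\{\min_{\theta\in I}F_{Q_1}(\theta),\
            \min_{\phi\in I}F_{Q_2}(\phi+\pi)\Bigr\}.
\]
Every split yields a narrow pair that covers $P$ at its cost. Let
$(\theta,\phi+\pi)$ be a best pair with $\theta,\phi\in I$, and suppose that
its width is $w<\omega/2$. It suffices to minimize the cost over a family of
splits, one of which fits this pair.

Call the splits made by a translating or rotating line a \emph{chain} if their
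sets $Q_1$ are nested. Along a chain, one term of the cost is nondecreasing and
the other is nonincreasing, so the cheapest split can be found by binary
search. In each round, draw a random point on which the two bracketing splits
differ, and evaluate the splits just before and just after the line passes it.
There are $O(\log n)$ rounds in expectation. By Lemma~\ref{lem:range}, a chain
takes $\Ot(n^{1/5})$ expected time.

Cut $I$ at the edge normals of $K$ and their opposites into $O(n)$
\emph{elementary intervals}. For each endpoint $\psi$ of these intervals,
search the chain of all $\psi$-splits. This takes $\Ot(n^{6/5})$ time in all.
By Lemma~\ref{lem:split}(a) we are done, unless $\theta$ and $\phi$ lie in the
interior of one elementary interval $J$.

Throughout $J$ one vertex of $K$ is extreme, and throughout $J+\pi$ another
is. Let $o_J$ be their midpoint. Its depths in directions $\theta$ and
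$\phi+\pi$ are $F_P(\theta)/2$ and $F_P(\phi)/2$. Both exceed $w$, so
$o_J\notin P$. By Lemma~\ref{lem:split}(b), a fitting split is made by a line
through $o_J$ with normal in the interior of $J$. After a slight rotation this
line avoids $P$.

We therefore rotate a line about $o_J$, for every $J$ with $o_J\notin P$. As
its normal runs through $J$, the line sweeps two opposite open wedges. The
$n_J^+$ points in one of them enter $Q_1$, and the $n_J^-$ points in the other
leave it. The points in the two remaining wedges do not change sides. If $p$
enters and $p'$ leaves, then $\ip{p-p'}{u_\psi}$ changes sign in the interior
of $J$. For given $p,p'$ this happens for at most one $J$, so
\begin{equation}\label{eq:pairs}
  \sum_J n_J^+n_J^-\le n^2 .
\end{equation}
Compute all these numbers in $\Ot(n^{3/2})$ time.

\emph{Case 1: $\min\{n_J^+,n_J^-\}\le n^{2/5}$.}
List the points of the swept wedge that has fewer points, and cut $J$ wherever
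the line meets one of them. This gives $O(n^{2/5})$ chains, which are searched
in $\Ot(n^{3/5})$ time. The total over all $J$ is $\Ot(n^{8/5})$.

\emph{Case 2: $\min\{n_J^+,n_J^-\}>n^{2/5}$.}
List the points of both swept wedges, sort each list around $o_J$, and build
the hull trees of its prefixes and suffixes. Obtain the hull trees of the
other two wedges from Lemma~\ref{lem:range}(c). Each side of each split is now
a union of three prepared sets with disjoint hulls. So all the splits are
evaluated in $\Ot(\sqrt n+n_J^++n_J^-)$ time. Since
$n_J^++n_J^-\le2n_J^+n_J^-/n^{2/5}$, the total is $\Ot(n^{8/5})$ by
\eqref{eq:pairs}.

There are $O(1)$ grid intervals, so this proves Theorem~\ref{thm:V}.

\section{Computing a double-ray center}\label{sec:ray}

\begin{theorem}\label{thm:ray}
  A double-ray center of $P$ can be computed in $\Ot(n^{8/5})$ expected time.
\end{theorem}

Narrow pairs are round, so Theorem~\ref{thm:V} takes care of them. For wide
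pairs, roundness couples the two directions, and they can no longer be
optimized separately. We show that, for a given width and split, it is enough
to test a constant number of pairs.

The rays of a feasible pair with $\beta<\pi$ and apex $x$ have directions
$\tau_1=u_{\theta_1-\pi/2}$ and $\tau_2=u_{\theta_2+\pi/2}$. Call the pair
\emph{braced} if, for $i=1,2$, the set $P$ contains a point
\[
 v_i=x+\rho u_{\theta_i}+s_i\tau_i\qquad\text{with}\qquad
 s_i\ge\rho\tan(\beta/2).
\]

\begin{lemma}\label{lem:braced}
  If a feasible pair exists, then there is one that has turn $\pi$ or is
  braced.
\end{lemma}
\begin{proof}
  The feasible pairs form a compact set. Take one of maximum turn, and suppose
  $\beta<\pi$. Let $v=x+\rho u_{\theta_1}+s\tau_1$ be the vertex of $K$ that is
  extreme for the directions just below $\theta_1$. Roundness just above
  $\theta_1$ gives $s\ge0$. Suppose $s<\rho\tan(\beta/2)$, and let $\Delta>0$
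  be small.

  If $s=0$, then $d_{\theta_1-\Delta}(x)=\rho\cos\Delta\le\rho$. The extension
  in the proof of Lemma~\ref{lem:feasible} then increases the turn, a
  contradiction.

  If $s>0$, we claim that $(\theta_1-\Delta,\theta_2)$ is feasible, which is
  again a contradiction. A point $p\in P$ can become uncovered only if
  $d_{\theta_1}(p)=w<d_{\theta_2}(p)$. Write
  $p=x-\rho u_{\theta_1}+s_p\tau_1$. The inequality $d_{\theta_2}(p)>w$ says
  that $s_p>\rho\tan(\beta/2)$, so
  $d_{\theta_1-\Delta}(p)=w\cos\Delta-(s_p-s)\sin\Delta<w$. Hence the new pair
  covers $P$.

  Its apex $y$ satisfies $\ip{y-x}{u_{\theta_2}}=0$ and
  $\ip{y-x}{u_{\theta_1-\Delta}}=s\sin\Delta-\rho(1-\cos\Delta)>0$. Thus
  $d_\theta(y)\le d_\theta(x)\le\rho$ on $[\theta_1,\theta_2]$. For
  $\theta=\theta_1-\Delta+\gamma$ with $0\le\gamma\le\Delta$, the vertex $v$ is
  extreme and $d_\theta(y)=\rho\cos\gamma-s'\sin\gamma$, where $s'\to s$ as
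  $\Delta\to0$. This is also at most $\rho$, so the new pair is round.

  Thus $v$ serves as $v_1$. The argument for $v_2$ is symmetric. \qed
\end{proof}

\begin{lemma}\label{lem:enlarge}
  Let $(\theta_1,\theta_2)$ be a braced feasible pair with turn $\beta$. Let
  $\theta_1'=\theta_1-\Delta_1$ and $\theta_2'=\theta_2+\Delta_2$, where
  $\Delta_1,\Delta_2\ge0$ and $\beta'=\theta_2'-\theta_1'\le\pi$. Then
  $(\theta_1',\theta_2')$ is round if
  \begin{enumerate}
  \item[(a)] $\max\{\Delta_1,\Delta_2\}\le\beta/9$, or
  \item[(b)] $\max\{\Delta_1,\Delta_2\}\ge5\beta$ and $\beta'\le\pi/3$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose the new pair is not round. Then $\beta'<\pi$. Let $y$ be its apex
  and $z=y+tu_\psi$ a witness. Place the origin at the apex $x$ of the old
  pair.

  (a) Since $s_i\ge\rho\tan(\Delta_i/2)$, we have
  $\ip{y}{u_{\theta_i'}}\ge\ip{v_i}{u_{\theta_i'}}-\rho
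  =s_i\sin\Delta_i-\rho(1-\cos\Delta_i)\ge0$. Hence $\ip{y}{u_\theta}\ge0$ on
  $[\theta_1',\theta_2']$, and $d_\theta(y)\le\rho$ on $[\theta_1,\theta_2]$.
  So $\psi\notin[\theta_1,\theta_2]$, and by symmetry we may assume
  $\psi<\theta_1$.

  Put $\gamma=\beta/3$ and $\theta=\theta_1+\gamma$, so that
  $\theta-\psi\le4\gamma/3<\pi/2$. We have $\ip{z-v_1}{u_\psi}\ge0$ and
  $\ip{z-v_1}{u_{\theta_1}}\le0$, and $u_{\theta_1}$ is a positive combination
  of $u_\psi$ and $u_\theta$. Therefore $\ip{z-v_1}{u_\theta}\le0$. Using
  $s_1\ge\rho\tan(\gamma/2)$, we get
  \[
   \rho\cos\tfrac{4\gamma}3<t\cos(\theta-\psi)\le\ip{z}{u_\theta}
   \le\rho\cos\gamma-s_1\sin\gamma\le\rho(2\cos\gamma-1).
  \]
  This contradicts $1-\cos(4\gamma/3)\le\frac{16}9(1-\cos\gamma)$.

  (b) Assume $\Delta_2\ge5\beta$. On $[\theta_1',\theta_2']$ we have
  $\cos(\theta-\psi)\ge1/2$, so
  $d_\theta(z)=d_\theta(y)-t\cos(\theta-\psi)\le t/2$. Also $t/2\le\rho$,
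  because $d_{\theta_1'}(z)\ge0$. Thus $0\le d_\theta(z)\le\rho$ on this
  interval.

  Let $q\in P$ be deepest in direction $\theta_1$. Then
  $d_{\theta_1}(q)\ge\omega>4\rho$, and hence $d_{\theta_2}(q)\le2\rho$. The
  function $e(\theta)=\ip{z-q}{u_\theta}=d_\theta(q)-d_\theta(z)$ satisfies
  \[
    e(\theta_1)>3\rho,\qquad e(\theta_2)\le2\rho,\qquad e(\theta_2')\ge-\rho .
  \]
  Write $u_{\theta_2}=\lambda u_{\theta_1}+\mu u_{\theta_2'}$. Then
  $\lambda+\mu\ge1$ and $\lambda/\mu=\sin\Delta_2/\sin\beta\ge4$, since
  $\sin\Delta_2\ge0.8\Delta_2$. It follows that $3\lambda-\mu\ge11/5$, so
  $e(\theta_2)>(3\lambda-\mu)\rho\ge2\rho$, a contradiction. \qed
\end{proof}

\paragraph*{The decision procedure.}
Let $w_0$ be the smaller of $\omega/2$ and the best width of a narrow pair.
Theorem~\ref{thm:V} gives $w_0$ and a double ray of that width. For $w<w_0$,
we decide whether $\wR\le w$ as follows. For each grid direction $m$ and each
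$m$-split $(Q_1,Q_2)$, call $\textsc{Search}([m,m+\pi],0)$, where
$\textsc{Search}(A,j)$ has three steps.
\begin{enumerate}
\item Find the first $\theta_1'\in A$ with $F_{Q_1}(\theta_1')\le w$ and the
  last $\theta_2'\in A$ with $F_{Q_2}(\theta_2')\le w$. Return unless both
  exist and $\theta_1'<\theta_2'$.
\item If $(\theta_1',\theta_2')$ is round, report it.
\item If $j<2$, cut $[\theta_1',\theta_2']$ into $128$ equal parts, and call
  $\textsc{Search}(A',j+1)$ for every union $A'$ of consecutive parts.
\end{enumerate}
With the prefix and suffix trees of Section~\ref{sec:V}, this takes $\Ot(1)$
time per split. Every reported pair is feasible.

Conversely, let $\wR\le w<w_0$. All covering pairs are wide, and so have turn
less than $\pi$. Lemmas~\ref{lem:feasible} and~\ref{lem:braced} give a braced
feasible pair $(\theta_1,\theta_2)$. Take $m$ and the split from
Lemma~\ref{lem:grid}, and at each level follow the call with the smallest
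interval containing $[\theta_1,\theta_2]$. Since the split fits, these calls
have $\theta_1'\le\theta_1$ and $\theta_2'\ge\theta_2$.

At level~$1$ we have $\Delta_1,\Delta_2\le\pi/128$. If $\beta\ge9\pi/128$,
Lemma~\ref{lem:enlarge}(a) shows that a pair is reported. Otherwise
$\beta'\le11\pi/128<\pi/3$. By Lemma~\ref{lem:enlarge}(b), either a pair is
reported or $\beta'<11\beta$. In the latter case
$\Delta_1,\Delta_2\le11\beta/128<\beta/9$ at level~$2$, and a pair is reported
there.

\paragraph*{Optimization.}
The data structures do not depend on $w$. The procedure consists of $O(n)$
independent computations of $\Ot(1)$ steps each. Every direction that they use,
viewed as a unit vector, is obtained from $O(1)$ stored objects by solving
equations $\ip{v-q}{u}=w$ and bisecting angles $O(1)$ times. Hence every branch
tests a semialgebraic condition on $w$ of constant complexity. Parametric
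search \cite{Megiddo} over $[0,w_0]$ therefore finds $\wR$ with $\Ot(1)$ calls
to the decision procedure and $\Ot(n)$ further time. This proves
Theorem~\ref{thm:ray}.

\section{Lower bounds}\label{sec:lower}

We now show that narrow pairs are a real obstacle. The lower bounds are for
the word RAM and allow randomization.

\begin{theorem}\label{thm:lower}
  Assume SETH, and let $\gamma>0$. Even for points whose coordinates are
  integers of $O(\log n)$ bits,
  \begin{enumerate}
  \item[(a)] none of $\wX$, $\wV$, $\wR$ can be computed in time
    $O(n^{3/2-\gamma})$;
  \item[(b)] $\wP$ cannot be computed in time $O(n^{2-\gamma})$.
  \end{enumerate}
  The same holds for approximation within a factor $1+n^{-c}$, for a suitable
  constant $c$.
\end{theorem}

We first express satisfiability through a constant number of linear forms in
two integers. We then build a frame that confines the gap between two covering
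strips to prescribed corridors. Finally, each linear form becomes a wall
across the corridors.

\subsection{From formulas to linear forms}

By the sparsification lemma \cite{IPZ}, for all $k$ and $\eps>0$ there is a
$C$ such that a $k$-CNF formula in $\nu$ variables can be rewritten, in time
$2^{\eps\nu}\mathrm{poly}(\nu)$, as a disjunction of at most $2^{\eps\nu}$
$k$-CNF formulas with at most $C\nu$ clauses each. We encode such a formula by
Chinese remaindering, a familiar tool in fine-grained reductions; see, for
example, \cite{Chen}.

\begin{lemma}\label{lem:forms}
  Fix $k$, $C$, $\eps>0$, and $\chi\in\{1/3,1/2\}$. From a $k$-CNF formula
  with $\nu$ variables and at most $C\nu$ clauses one can construct integers
  \[
   N=\Theta(2^{\chi\nu}),\qquad Z=O(2^{(1-2\chi+\eps)\nu}),\qquad
   \Lambda=O(2^{\eps\nu}),
  \]
  a constant number of distinct pairs $(\lambda_t,\mu_t)$, $t=1,2,\dots$, of
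  coprime integers in $[1,\Lambda]$, and sets
  $A_t\subseteq\{0,\dots,2\Lambda N\}\times\{0,\dots,Z-1\}$, such that the
  formula is satisfiable if and only if there are integers $0\le i,j<N$ and
  $0\le z<Z$ with
  \begin{equation}\label{eq:forms}
    (\lambda_ti+\mu_tj,\ z)\in A_t\qquad\text{for all }t .
  \end{equation}
  The construction takes $\Lambda NZ\,\mathrm{poly}(\nu)$ time.
\end{lemma}
\begin{proof}
  Let $m$ be a large constant. Form disjoint blocks $X_1,\dots,X_m$,
  $Y_1,\dots,Y_m$ of $B=\lfloor\chi\nu/m\rfloor$ variables each, and let $R$
  hold the other variables. Call a clause \emph{bad} if it meets both $X_b$ and
  $Y_b$ for some $b$. A clause is bad for at most $k^2$ of the $m$ cyclic
  renumberings of the $Y$-blocks. Choose a renumbering with at most
  $k^2C\nu/m$ bad clauses, and move all their variables to $R$. No clause is
  bad any more. Put $Z=2^{|R|}$, and let $z$ encode an assignment to $R$.

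  Choose primes $q_b$ with $2^{B+b-1}<q_b\le2^{B+b}$, and put
  $N=q_1\cdots q_m$ and $\Lambda=2^{k(B+m)}$. Let the low-order bits of
  $i\bmod q_b$ encode an assignment to $X_b$, and those of $j\bmod q_b$ an
  assignment to $Y_b$. By the Chinese remainder theorem, every assignment is
  encoded by some $(i,j,z)$.

  The \emph{type} of a clause is $(S,T)$, where $S$ and $T$ are the index sets
  of the $X$-blocks and $Y$-blocks that it meets. These sets are disjoint.
  Number the types that occur, and for the $t$th type put
  \[
    \lambda_t=\prod_{b\in T}q_b,\qquad \mu_t=\prod_{b\in S}q_b .
  \]
  Let $r=\lambda_ti+\mu_tj$. For $b\in S$ we have
  $i\equiv\lambda_t^{-1}r\pmod{q_b}$, and for $b\in T$ we have
  $j\equiv\mu_t^{-1}r\pmod{q_b}$. So $(r,z)$ determines all variables in
  clauses of this type. Let $A_t$ consist of the pairs $(r,z)$ for which the
  decoded values satisfy all these clauses. The size bounds hold once $m$ is
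  large enough. \qed
\end{proof}

\subsection{The frame}

Let $M\ge2$ be an integer. Put $\kappa=10^{-4}/M$ and $w=100/\kappa^2$, and
let $\delta,g$ satisfy
\begin{equation}\label{eq:params}
  0<\delta\le\kappa/8,\qquad 3w\delta^2\le g\le1 .
\end{equation}
For $0\le s<M$, let $J_s=[s\kappa,s\kappa+\delta]$ and let $c_s\in[-1,1]$ be
given. Put $J=\bigcup_sJ_s$. To a slope $a\in J_s$ associate the function
$\ell_a(x)=c_s+ax$. For $a,b\in J$ define the \emph{corridor}
\[
  G(a,b)=\{(x,y):\ \ell_b(x)-0.9g<y<\ell_a(x)+0.9g\}.
\]

\begin{lemma}\label{lem:frame}
  There is a set $T$ of $O(M)$ points, computable with $O(M)$ arithmetic
  operations and square roots, such that the following holds for every
  $Q\subset[-2,2]^2$.
  \begin{enumerate}
  \item[(a)] If some $a\in J$ has $|y-\ell_a(x)|\ge g$ for all $(x,y)\in Q$,
    then two parallel strips of width $w$ cover $Q\cup T$.
  \item[(b)] If two strips of width $w+g/100$ cover $Q\cup T$, then some
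    corridor $G(a,b)$ avoids $Q$. If the strips are parallel, we can take
    $a=b$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $f(a)=\sqrt{1+a^2}$. On $[0,10^{-4}]$ we have $0.99\le f''\le1$. Let $H$
  be the continuous piecewise linear function whose breakpoints are the
  endpoints $e$ of the intervals $J_s$, with
  \[
    H(e)=c_s+0.95g+wf(e),
  \]
  and with slopes $-20w$ and $20w$ on the left and right unbounded pieces. Any
  three consecutive breakpoints span a length $\kappa$. So at every inner
  breakpoint the term $wf$ raises the slope by at least
  $0.49w\kappa=49/\kappa$. The term $c_s$ contributes slope $0$ on $J_s$, and
  less than $3/\kappa$ in absolute value between consecutive intervals. All
  bounded pieces have slope less than $w$ in absolute value. Hence $H$ is
  convex.

  Each linear piece $a\mapsto y-ax$ of $H$ defines a point $(x,y)$. These
  points are the vertices of a concave chain over $|x|\le20w$, whose edges lie
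  on the lines $y=ex+H(e)$. Let $T^+$ consist of these vertices and the points
  of the chain with $x\in\{0,\pm10w\}$. Then $\max_{T^+}(y-ax)=H(a)$ for all
  $a$, and $|y-w|\le0.01w$ on $T^+$. Construct $T^-$ in the same way from the
  numbers $-c_s$, followed by reflection through the origin. Put
  $T=T^+\cup T^-$.

  Let $U=H-wf$. The strip of slope $a$ and width $w$ whose upper side supports
  $T^+$ has lower side $y=ax+U(a)$. Since $w\delta^2/8\le g/24$,
  \begin{equation}\label{eq:inside}
    c_s+0.95g\le U(a)\le c_s+g\qquad(a\in J_s).
  \end{equation}
  If $a\notin J$ and $e$ is a nearest point of $J$, then
  \begin{equation}\label{eq:outside}
    U(a)\ge U(e)+2|a-e| .
  \end{equation}
  Indeed, on the unbounded pieces $U$ grows at rate at least $19w$. Between
  two intervals, let $e'$ be the other end of the gap, so that
  $|a-e'|\ge7\kappa/16$. Then
  $U(a)-U(e)\ge(0.49w|a-e'|-3/\kappa)\,|a-e|\ge(18/\kappa)\,|a-e|$.

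  (a) By \eqref{eq:inside}, the strip just described contains $T^+$ and all
  points of $Q$ with $y\ge\ell_a(x)+g$. The corresponding strip for $T^-$
  contains the remaining points.

  (b) At each of the abscissae $0,\pm10w,\pm20w$, the set $T$ has a
  \emph{couple} of points, one upper and one lower, at least $1.98w$ apart.
  The strips have width at most $1.01w$. A strip containing a whole couple
  makes an angle below $\pi/4$ with the vertical, and so misses the other four
  couples. The second strip would have to contain all four, which is
  impossible for the same reason. So each strip contains exactly one point of
  each couple.

  Let $a'$ be the slope of either strip. The outermost couples give
  $40w|a'|\le2.02w+1.01w(1+|a'|)$. Thus $|a'|<0.08$, and vertical sections of
  the strip have length at most $1.02w$. If the strip contained the upper point
  of one couple and the lower point of an adjacent one, we would have
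  $10w|a'|\ge1.98w-1.02w$, which is false. So one strip contains all five lower
  points. It contains the segment joining the outermost two, and hence misses
  $T^+$. The other strip therefore contains $T^+$. Symmetrically, the first
  contains $T^-$.

  Now let $a'$ be the slope of the strip containing $T^+$, and let $a$ be the
  point of $J$ nearest to $a'$ (the smaller one in case of a tie). The lower
  side of this strip is on or above $y=a'x+U(a')-0.02g$. By \eqref{eq:inside}
  and \eqref{eq:outside}, it is above $\ell_a(x)+0.9g$ for $|x|\le2$. The other
  strip gives $b$ in the same way, with $b=a$ if the slopes agree. A point of
  $Q$ in $G(a,b)$ would lie in neither strip. \qed
\end{proof}

\subsection{Two strips, V-shapes, and double rays}

We prove Theorem~\ref{thm:lower}(a). Apply Lemma~\ref{lem:forms} with
$\chi=1/3$ and a small $\eps$. For large $\nu$ we have $N\ge8\Lambda$. The pair
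$(i,j)$ will select an interval $J_s$, and $z$ a slope within it. Put $M=N^2$,
which fixes $\kappa$ and $w$. For $s=i+Nj$ let $c_s=\kappa i/(4N)$, and put
\[
 g=\frac1{10^4\,w\Lambda^2N^4Z^2},\qquad
 \sigma=40\Lambda N^2g,\qquad \delta=\sigma Z .
\]
Then $3w\delta^2=0.48g$, and \eqref{eq:params} holds.

Add the form $(\lambda_0,\mu_0)=(1,-4\Lambda)$, and let $A_0$ contain all
$(r,z)$ with $|r|\le5\Lambda N$ and $0\le z<Z$. Wall $t$ lies on the vertical
line $x=\xi_t$, where
\[
 \xi_t=\frac{\mu_t}{4N(\lambda_tN-\mu_t)},\qquad\text{and we put}\qquad
 y_t(r)=\frac{\kappa r}{4(\lambda_tN-\mu_t)} .
\]
Direct substitution shows that, for $s=i+Nj$ and $a\in J_s$,
\begin{equation}\label{eq:height}
  \ell_a(\xi_t)=y_t(\lambda_ti+\mu_tj)+(a-s\kappa)\,\xi_t .
\end{equation}
So the $N^2$ families of lines pass each wall near only $O(\Lambda N)$ places.
This is what keeps the instance small. We have $\xi_0<0$ and, for $t\ge1$,
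\[
 \frac1{4\Lambda N^2}\le\xi_t\le\frac{2\Lambda}{7N^2}\le\frac{|\xi_0|}2
 \le\frac{\Lambda}{2N^2}.
\]
Hence $\sigma|\xi_t|\ge10g$ and $\delta|\xi_t|\le40\Lambda^2Zg$ for all
$t\ge0$.

For every $t\ge0$ and every integer $|r|\le5\Lambda N$, form a \emph{cluster}
of points $(\xi_t,\,y_t(r)+lg)$, where $l$ ranges over the integers with
$|l|\le50\Lambda^2Z$. The cluster centers on a wall are at least
$\kappa/(8\Lambda N)$ apart, which is more than four times the cluster radius.
For each $z$ with $(r,z)\in A_t$, make a \emph{hole} by deleting the points
whose height differs from $y_t(r)+\sigma z\xi_t$ by less than $g$. A hole
removes at most two points, and hole centers are at least $10g$ apart. So
consecutive surviving points of a cluster are at most $3g$ apart, and its two
end points survive.

Let $Q$ consist of the surviving points and the \emph{blockers}
$\pm(1,(s+\frac12)\kappa)$, $0\le s<M$. Let $P=Q\cup T$. For $a\in J_s$,
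\begin{equation}\label{eq:block}
  |\ell_a(1)-s\kappa|\le3\kappa/8\qquad\text{and}\qquad
  |\ell_a(-1)+s\kappa|\le3\kappa/8 .
\end{equation}

\emph{If the formula is satisfiable, then $\wP\le w$.}
Take a solution $(i,j,z)$ of \eqref{eq:forms}, and put $s=i+Nj$ and
$a=s\kappa+\sigma z$. By \eqref{eq:height}, the graph of $\ell_a$ passes
through the center of a hole in every wall. By \eqref{eq:block}, its vertical
distance from every blocker is at least $\kappa/8>g$. So
Lemma~\ref{lem:frame}(a) applies.

\emph{If two strips of width $w+g/100$ cover $P$, then the formula is
satisfiable.}
By Lemma~\ref{lem:frame}(b), some corridor $G(a,b)$ avoids $Q$, where
$a\in J_s$ and $b\in J_{s'}$. By \eqref{eq:block}, it contains the blocker
$(1,(s'+\frac12)\kappa)$ if $s>s'$, and the blocker $-(1,(s+\frac12)\kappa)$ if
$s<s'$. Hence $s=s'$. Write $s=i+Nj$ and $r_t=\lambda_ti+\mu_tj$.

The corridor meets the line $x=\xi_t$ in an open interval of length
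$L_t=1.8g+(a-b)\xi_t$, which is empty if $L_t\le0$. By \eqref{eq:height}, this
interval lies within the extent of the cluster centered at $y_t(r_t)$. Thus
$L_t\le3g$. For $t=0$ this says $(b-a)|\xi_0|\le1.2g$. Since
$\xi_t\le|\xi_0|/2$, we get $L_t\ge1.2g$ for all $t\ge1$. So for $t\ge1$ the
interval contains a deleted point, and its midpoint is within $2.5g$ of
$y_t(r_t)+\sigma z_t\xi_t$ for some $(r_t,z_t)\in A_t$. By \eqref{eq:height},
\[
 \left|\frac{(a+b)/2-s\kappa}{\sigma}-z_t\right|
 \le\frac{2.5g}{\sigma\xi_t}\le\frac14 .
\]
All the integers $z_t$ are therefore equal, and \eqref{eq:forms} holds.

By \eqref{eq:chain}, each of $\wX,\wV,\wR$ is at most $w$ if the formula is
satisfiable, and at least $w+g/100$ otherwise. Rounding the coordinates to
multiples of $g/1000$ changes each optimum by at most $g/500$, so a gap
remains. We have
\[
  N^2\le n=O(N^2+\Lambda^3NZ)=O(2^{(2/3+4\eps)\nu})
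\]
and $w/g=n^{O(1)}$. After scaling, the coordinates are integers of $O(\log n)$
bits, and the relative gap is $n^{-O(1)}$. An algorithm with running time
$O(n^{3/2-\gamma})$, where we may assume $\gamma<1/2$, would now decide
$k$-SAT in time $2^{(1-2\gamma/3+7\eps)\nu}\mathrm{poly}(\nu)$, including
sparsification. Since $\eps$ can be chosen small independently of $k$, this
contradicts SETH.

\subsection{Two parallel strips}

We prove Theorem~\ref{thm:lower}(b). The two sides of the corridor now have
the same slope, so a single interval $J_s$ can sweep across all the walls.
Apply Lemma~\ref{lem:forms} with $\chi=1/2$, and build one instance for each of
the $Z=O(2^{\eps\nu})$ values of $z$. Call $r$ \emph{allowed} for $t\ge1$ if
$(r,z)\in A_t$. Add the form $(\lambda_0,\mu_0)=(1,0)$, for which
$0,\dots,N-1$ are allowed. Put $M=N$, $c_j=-\kappa j$, and
\[
 \sigma=\frac{\kappa}{3000\Lambda N^2},\qquad
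 \delta=\kappa\sigma N,\qquad g=\frac{\kappa\sigma}{10\Lambda}.
\]
Then $3w\delta^2=g$, and \eqref{eq:params} holds. Wall $t$ lies at
$\xi_t=1+\sigma\mu_t/\lambda_t$; these abscissae are distinct. A slope in $J_j$
has the form $a=\kappa(j+\sigma\tau)$ with $\tau\in[0,N]$, and
\[
 \bigl|\ell_a(\xi_t)-\kappa\sigma(\tau+j\mu_t/\lambda_t)\bigr|
 \le\kappa\sigma^2N\Lambda\le g/10 .
\]
On wall $t$, place a point at each height in $[-2g,3\kappa\sigma\Lambda N]$
that is a multiple of $g$. Delete those at distance less than $2g$ from a
height $\kappa\sigma r/\lambda_t$ with $r$ allowed. Let $Q$ be the set of
surviving points, and $P=Q\cup T$.

If $(i,j,z)$ solves \eqref{eq:forms}, the slope in $J_j$ with $\tau=i$
satisfies the hypothesis of Lemma~\ref{lem:frame}(a). Conversely, suppose two
parallel strips of width $w+g/100$ cover $P$. Then some corridor $G(a,a)$
avoids $Q$. It meets each wall in an interval of length $1.8g$, which must
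contain a deleted point. So for every $t\ge0$ some allowed $r_t$ satisfies
\[
 |\tau+j\mu_t/\lambda_t-r_t/\lambda_t|\le3g/(\kappa\sigma)=0.3/\Lambda .
\]
With $i=r_0$ we get $|\lambda_ti+\mu_tj-r_t|\le0.6$, so \eqref{eq:forms} holds.

Here $N\le n=O(\Lambda^2N)=O(2^{(1/2+2\eps)\nu})$, and we round as before. An
algorithm with running time $O(n^{2-\gamma})$, $\gamma<1$, would decide $k$-SAT
in time $2^{(1-\gamma/2+6\eps)\nu}\mathrm{poly}(\nu)$. This completes the proof
of Theorem~\ref{thm:lower}.

\section{Near-linear algorithms}\label{sec:fast}

In the hard instances, the optimum is barely below the trivial bound
$\omega/2$. A sample of a pronounced corner is far from this situation, and
can be fitted quickly.

\begin{theorem}\label{thm:eta}
  Let $0<\eta<1$. In $\Ot(n/\eta)$ deterministic time one can compute a
  covering V-shape and a double ray of width at most $\omega/2$, each of which
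  is optimal if the corresponding optimum is below $(1-\eta)\omega/2$. In
  particular, for $0<\eps\le1$, both problems have $(1+\eps)$-approximation
  algorithms running in $\Ot(n/\eps)$ time.
\end{theorem}
\begin{proof}
  Use an $(\eta/3)$-grid. Let $I$ be a grid interval with endpoint $m$, and
  suppose that $(\theta,\phi+\pi)$, with $\theta,\phi\in I$, covers $P$ at
  width $w\le(1-\eta)\omega/2$. A point with $d_\theta\le w$ has
  $\bar d_m\le(1-\eta)/2+\eta/3<1/2$. Likewise, a point with
  $d_{\phi+\pi}\le w$ has $\bar d_m>1/2$. So the split along the line
  $\bar d_m=1/2$ fits the pair, and one split per grid interval replaces the
  whole search for narrow pairs.

  Wide pairs take $\Ot(n)$ time per grid direction, as in
  Sections~\ref{sec:V} and~\ref{sec:ray}. For double rays we let $w_0$ be the
  smaller of $(1-\eta)\omega/2$ and the best cost of the splits just described.
  Lemma~\ref{lem:range}, and with it all randomization, is not needed. If we
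  find nothing better, we return the solution given by the two halves of a
  narrowest strip containing $P$. Taking $\eta=\eps/(1+\eps)$ gives the
  approximation. \qed
\end{proof}

By the last sentence of Theorem~\ref{thm:lower}, the factor $1/\eps$ cannot be
replaced by $(1/\eps)^{o(1)}$ unless SETH fails.

One may also fit a band along a convex, possibly unbounded, polygon with at
most $k$ sides. Its minimum width is
\[
  w^{(k)}=\min_{\theta_1,\dots,\theta_k}\ \max_{p\in P}\ \min_i\ d_{\theta_i}(p).
\]
Thus $w^{(1)}=\omega$ and $w^{(2)}=\wV$. It turns out that $k=2$ is the only
hard case. The proof reduces covering by halfplanes that miss a common point
to covering by circular arcs, as in work of Wang and Xue \cite{WX}.

\begin{theorem}
  For $3\le k\le n$, the value $w^{(k)}$ and optimal directions can be computed
  in $\Ot(n)$ deterministic time, independently of $k$.
\end{theorem}
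\begin{proof}
  Let $o$ and $r$ be the center and radius of a largest disk in $K$. Two or
  three of the edges touching the disk have unit normals whose convex hull
  contains the origin. Every point has depth at most $r$ in one of these
  directions, so $w^{(k)}\le r$.

  Suppose $\theta_1,\dots,\theta_k$ achieve a width $w<r$. Then
  $a_i=d_{\theta_i}(o)-w>0$, so $o\notin P$, and $d_{\theta_i}(p)\le w$ if and
  only if $\ip{p-o}{u_{\theta_i}}/a_i\ge1$. Assign each point to an index
  maximizing this quotient. The corresponding regions are convex cones with
  apex $o$. So the circular order of $P$ around $o$ is divided into at most $k$
  arcs $Q$, each with $\min F_Q\le w$. Conversely, any such division gives a
  solution of width at most $w$. Hence $w^{(k)}$ is the smaller of $r$ and the
  best value of a division into at most $k$ arcs.

  In each quadrant around $o$, build a balanced tree on the angular order, with
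  a hull tree at every node. An arc is a union of $O(\log n)$ stored sets with
  disjoint hulls, so its value $\min F_Q$ takes $\Ot(1)$ time. This value is
  monotone under inclusion. To test a width, find by binary search the longest
  admissible arc starting at each point. Then check by pointer doubling whether
  $k$ consecutive such arcs complete a full turn from some start. This takes
  $\Ot(n)$ time.

  The arc values form $n$ sorted lists, one for each starting point. Testing
  the weighted median of their medians discards a constant fraction of the
  remaining candidates, so $O(\log n)$ tests suffice. \qed
\end{proof}

\section{Concluding remarks}

Under SETH, the exponents of the V-shape and double-ray problems lie between
$3/2$ and $8/5$. Determining them is the main question we leave open. Only the
search for narrow pairs needs improvement, since everything else takes
near-linear time. By \eqref{eq:pairs} and the Cauchy--Schwarz inequality,
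$\sum_J\min\{n_J^+,n_J^-\}=O(n^{3/2})$, so this search can be organized into
$O(n^{3/2})$ chains. Can they be searched in polylogarithmic amortized time
each?

It would also be useful for curve fitting to allow outliers. Does
Theorem~\ref{thm:eta} extend to the case where a few points may be left
uncovered, at a cost polynomial in their number?

\begin{thebibliography}{99}

\bibitem{AS} P.K. Agarwal, M. Sharir. Off-line dynamic maintenance of the
width of a planar point set. \emph{Comput. Geom.} 1:65--78, 1991.

\bibitem{AB} T. Ahn, S.W. Bae. Constrained two-line center problems. In
\emph{Proc. ISAAC}, 2024. arXiv:2409.13304.

\bibitem{AV} J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and
truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783,
2026.

\bibitem{AD} B. Aronov, M. Dulieu. How to cover a point set with a V-shape of
minimum width. arXiv:1108.2063, 2011. Extended abstract in \emph{Proc. WADS},
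2011.

\bibitem{Bae} S.W. Bae. Minimum-width double-strip and parallelogram annulus.
arXiv:1911.07504, 2019.

\bibitem{Chan03} T.M. Chan. A fully dynamic algorithm for planar width.
\emph{Discrete Comput. Geom.} 30:17--24, 2003.

\bibitem{Chan12} T.M. Chan. Optimal partition trees. \emph{Discrete Comput.
Geom.} 47:661--690, 2012.

\bibitem{Chen} L. Chen. On the hardness of approximate and exact (bichromatic)
maximum inner product. In \emph{Proc. CCC}, 2018.

\bibitem{CMS} C. Chung, A. Maheshwari, M. Smid. Linear-time
$(1+\eps)$-approximation algorithms for two-line-center problems. In
\emph{Proc. SoCG}, 2026. arXiv:2601.03516.

\bibitem{Fischer} N. Fischer. Beyond 3SUM-hardness for geometric problems.
arXiv:2610.32162, 2026.

\bibitem{GO} A. Gajentaan, M.H. Overmars. On a class of $O(n^2)$ problems in
computational geometry. \emph{Comput. Geom.} 5:165--185, 1995.

\bibitem{GKS} A. Glozman, K. Kedem, G. Shpitalnik. Computing a double-ray
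center for a planar point set. \emph{Int. J. Comput. Geom. Appl.}
9(2):109--123, 1999.

\bibitem{IP} R. Impagliazzo, R. Paturi. On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.} 62:367--375, 2001.

\bibitem{IPZ} R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly
exponential complexity? \emph{J. Comput. Syst. Sci.} 63:512--530, 2001.

\bibitem{JK} J.W. Jaromczyk, M. Kowaluk. The two-line center problem from a
polar view: a new algorithm and data structure. In \emph{Proc. WADS}, 1995.

\bibitem{Megiddo} N. Megiddo. Applying parallel computation algorithms in the
design of serial algorithms. \emph{J. ACM} 30:852--865, 1983.

\bibitem{WX} H. Wang, J. Xue. Algorithms for halfplane coverage and related
problems. In \emph{Proc. SoCG}, 2024.

\end{thebibliography}

\end{document}
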